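\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}

\title{\bf An Osgood Criterion for Rough Differential Equations with Path Dependent Coefficients}
\author{Claude}
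\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper finds the exact regularity needed for the wellposedness of rough differential equations whose coefficients depend on the driving path. The rough path may be non-geometric and may have any H\"older exponent $\alpha\in(0,1)$. We measure the coefficients by two sequences $a_k,b_k$, which correct the critical H\"older bounds at time scale $2^{-k}$. The equation is wellposed for all data if and only if $m(\delta)=\sum_k\min(\delta a_k,b_k)$ satisfies Osgood's condition. The criterion is sharp for autonomous equations too. For instance, vector fields with modulus of smoothness $r^{1/\alpha}(\log\log\frac1r)^s$ always give unique solutions if and only if $s\le 1$. The same criterion decides when stochastic differential equations with random coefficients can be solved pathwise outside one universal null set.
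\end{abstract}

\noindent{\bf Key words:} Branched rough paths, rough differential equations, path dependent coefficients, Osgood condition, non-uniqueness, pathwise solutions

\noindent{\bf AMS 2020 subject classifications:} 60L20, 60H10, 34A12

\section{Introduction}

The rough path theory of Lyons \cite{Lyons} solves differential equations driven by a H\"older-$\alpha$ signal when the vector fields have more than $p:=1/\alpha$ derivatives. See Friz and Victoir \cite{FV} and Friz and Hairer \cite{FH} for the general theory, and Gubinelli \cite{Gub10} and Hairer and Kelly \cite{HK} for non-geometric, or branched, rough paths. For $p<3$, Davie \cite{Davie} showed that exactly $p$ derivatives give uniqueness and that no smaller exponent does. His uniqueness theorem is extended to geometric rough paths of any order in \cite[Chapter 10]{FV}. For ordinary differential equations one knows more than the critical exponent: the condition of Osgood \cite{Osgood} says exactly which moduli of continuity give uniqueness.

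Our goal is a criterion of this kind for the rough differential equation (RDE)
\begin{equation}\label{RDE}
\theta_t=y_0+\sum_i\int_0^t g_i(s,\theta_s)\,d\X^i_s ,
\end{equation}
where $g_i(\cdot,y)$ is itself controlled by $\X$ in the sense of Gubinelli \cite{Gub04}. Keller and Zhang \cite{KZ} studied such equations as the pathwise form of SDEs with random coefficients. Their main wellposedness result, \cite[Theorem 4.2]{KZ}, concerns $\frac13<\alpha<\frac12$. It requires three bounded derivatives of $g$ in $y$, and path derivatives which are H\"older-$\beta$ in time for some $\beta>1-2\alpha$. For $\frac13<\alpha\le\frac12$, Friz, Hocquet and L\^e \cite{FHL} later treated controlled vector fields in a more general stochastic setting, and reached the critical spatial exponent $1/\alpha$. Further results on time dependent vector fields for rough paths of order two are in Dause, Friz, Jentzen and Song \cite{DFJS} and Hao and L\^e \cite{HL}. Dependence on the past of the solution is a different problem, for which see Gao and Li \cite{GL} and the references there.

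We allow every $\alpha\in(0,1)$ and every branched rough path. Roughly speaking, we assume that $g$ has $p$ derivatives in $y$, and that $\pa_yg$ and $g$ are controlled in time up to order $p-1$. At time scale $2^{-k}$ and space scale $2^{-k\alpha}$, the first two bounds carry a slowly varying factor $a_k$ and the third carries a factor $b_k$. We prove that \eqref{RDE} has a unique solution for all such data \emph{if and only if}
\begin{equation}\label{Osgood}
\int_0^1\frac{d\delta}{m(\delta)}=\infty,\qquad\text{where}\quad m(\delta):=\sum_{k\ge0}\min(\delta a_k,b_k).
\end{equation}
See Theorems \ref{thm-main} and \ref{thm-sharp}. When $b_k$ decays geometrically, as it does in \cite{KZ}, the condition becomes
\begin{equation}\label{series}
\sum_{k\ge0}\frac1{a_0+a_1+\cdots+a_k}=\infty .
\end{equation}
Neither condition involves $\alpha$. We also obtain a modulus of continuity for $y_0\mapsto\theta$, and continuity in $(\X,g)$.

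We next show that \eqref{series} is necessary even for autonomous vector fields on $\R^2$ driven by a weakly geometric rough path (Theorem \ref{thm-aut}). Thus uniqueness for classical RDEs survives the loss of a factor $\log\log\frac1r$ in the critical regularity, but not the loss of $(\log\log\frac1r)^{1+\eta}$. The partial sums in \eqref{series} arise because all scales larger than the distance between two solutions can push them apart at the same time. The counterexamples must therefore resonate at all these scales simultaneously.

Finally we turn to Brownian motion. It is emphasized in \cite{KZ} that one null set serves for all coefficients. For autonomous equations, Davie \cite{Davie} obtained such a null set for coefficients with Lipschitz derivative, and showed that the exponent $2$ cannot be lowered. We prove that for path dependent coefficients the exact condition is again \eqref{series}, with $\alpha=\frac12$, although Brownian paths are not H\"older-$\frac12$ (Theorem \ref{thm-BM}).

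Several ingredients are borrowed. The notion of solution, and the idea of bounding the time in which the distance between two solutions can double, are due to Davie. His Remark 5 already uses the divergence of $\sum 1/(k\log k)$ to allow a $\log\log$ loss in the driver. Building flows from approximate flows follows Bailleul \cite{Bailleul} and Brault and Lejay \cite{BL}; see Lejay \cite{Lejay} and Kern and Lyons \cite{KL} for the branched case. The algebraic identity in Lemma \ref{lem-comp} is a form of the composition law of Butcher \cite{Butcher}. In Theorem \ref{thm-aut} we perturb the top level of a rough path by a Lie bracket, as in Friz and Oberhauser \cite{FO}. An Osgood condition on the driver appears in the work of Gassiat \cite{Gassiat} on reflected equations. To our knowledge, a necessary and sufficient condition on the modulus of the coefficients was not known, even in the autonomous case.

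Section 2 introduces the spaces and the notion of solution. Section 3 estimates Euler maps whose coefficients are smoothed at the scale of the time step. Section 4 proves wellposedness and stability, Section 5 proves necessity, and Section 6 treats SDEs.

\medskip
The following notation is used throughout.

$\bullet$ $\alpha\in(0,1)$, $p:=1/\alpha$, $N:=\lfloor p\rfloor$, and $\gamma:=\frac12\min(\alpha,1-\alpha)$.

$\bullet$ $\T:=[0,1]$, $h_k:=2^{-k}$, and $\D_k$ is the set of closed dyadic subintervals of $\T$ of length $h_k$.

$\bullet$ For a path, $\theta_{s,t}:=\theta_t-\theta_s$. The symbol $\pa$ is the derivative in $y\in\R^n$, and $\|\cdot\|$ is the supremum norm. Matrices carry the operator norm.

$\bullet$ $\nabla_u\phi(y):=\phi(y+u)-\phi(y)$.

$\bullet$ $U\ls V$ means $U\le CV$. The constant may depend on the fixed parameters and on the bounds for $\X$ and $g$, but not on scales, times or initial values.

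$\bullet$ $U\ls h_k^{c-}$ means $U\le C_\eta h_k^{c-\eta}$ for every $\eta>0$.

\section{Rough paths and controlled coefficients}

\subsection{The moduli}

\begin{assum}\label{assum}
The sequences $(r_k),(a_k),(b_k)$, $k\ge 0$, are positive and satisfy
\[
\frac{r_{k+1}}{r_k}\to2^{-\alpha},\qquad \frac{a_{k+1}}{a_k}\to1,\qquad \frac{b_{k+1}}{b_k}\to2^{-\e}\quad\text{for some } 0\le\e<(N+1)\alpha-1 .
\]
Moreover, $r_k$ and $\delta_k:=b_k/a_k$ are nonincreasing, and $a_0=b_0=1$.
\end{assum}

This assumption is always in force. The main case is the H\"older scale $r_k=h_k^\alpha$. Changing the sequences by bounded factors affects neither the spaces below nor \eqref{Osgood}, so in examples we specify them for large $k$ only. The upper bound on $\e$ excludes no coefficient, since our spaces grow with $b$. Note that $\e<\alpha$, and that
\begin{equation}\label{compare}
r_ka_k\ls b_k\le a_k,\qquad h_k^\eta\ls a_k\ls h_k^{-\eta}\quad\text{for all }\eta>0 .
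\end{equation}
We often use the following rule for positive sequences with $c_{k+1}/c_k\to q$: if $q>1$ then $\sum_{i\le k}c_i\ls c_k$, and if $q<1$ then $\sum_{i\ge k}c_i\ls c_k$. Denote
\[
A_k:=\sum_{i\le k}a_i,\qquad \bar b_k:=\sum_{i\ge k}b_i .
\]
If $\sum b_k=\infty$, then $m=\infty$ on $(0,1]$ and \eqref{Osgood} fails. Otherwise $m$ is bounded, concave and nondecreasing.

\begin{lem}\label{lem-m}
Assume $\sum b_k<\infty$.

(i) For each $\delta\in(0,1]$ we have $m(\delta)\ge\delta$, and $\delta A_l+\bar b_l\ls m(\delta)$ for some $l$.

(ii) If $\e>0$, then \eqref{Osgood} is equivalent to \eqref{series}.
\end{lem}
\begin{proof}
(i) The term $k=0$ gives $m(\delta)\ge\delta$. If $\delta_{k+1}\le\delta\le\delta_k$, then $m(\delta)=\delta A_k+\bar b_{k+1}$, and we take $l=k+1$. If there is no such $k$, then $m(\delta)=\delta\sum a_k$, and we take $l$ large.

(ii) Here $\delta_k\to0$. For $\delta_{k+1}\le\delta\le\delta_k$ we have $\bar b_{k+1}\ls\delta_{k+1}a_{k+1}\ls\delta A_k$, so $m(\delta)$ is comparable to $\delta A_k$. It remains to note that $\log(\delta_k/\delta_{k+1})\to\e\log2$.
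\end{proof}

\subsection{Branched rough paths}

We recall the setting of \cite{Gub10,HK}. Fix a finite set of letters $i$, each with a weight in $\{1,\dots,N\}$. Let $\cH$ be the commutative polynomial algebra generated by the rooted trees whose vertices are labelled by letters. Its monomials $f$ are called forests, and $|f|$ is the sum of the weights of the vertices. The tree $[f]_i$ is obtained by joining the trees of $f$ to a new root labelled $i$. We extend $[\cdot]_i$ linearly and write $\bullet_i:=[\one]_i$. Let $\cT$ be the set of trees with $|\tau|\le N$.

A \emph{character} is a unital algebra morphism $x:\cH\to\R$ which vanishes on the trees outside $\cT$. It determines an algebra morphism $\Gamma_x$ of $\cH$, and a product of characters, by
\begin{equation}\label{Gamma}
\Gamma_x[f]_i:=x([f]_i)\one+[\Gamma_xf]_i,\qquad (x\star x')(\tau):=x'(\Gamma_x\tau),\quad\tau\in\cT .
\end{equation}
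Thus $\Gamma_x\tau=x(\tau)\one+\sum_\sigma\Gamma_x^{\sigma,\tau}\sigma$. Here $\sigma$ runs over trees, and $\Gamma_x^{\sigma,\tau}$ is a sum of terms $x(f)$ with $|f|=|\tau|-|\sigma|$.

\begin{defn}\label{def-RP}
A rough path is a continuous family of characters $\X_{s,t}$, $0\le s\le t\le1$, such that $\X_{s,t}=\X_{s,u}\star\X_{u,t}$ for $s\le u\le t$, and
\begin{equation}\label{X}
|\X_{s,t}(\tau)|\le C_\X\, r_k^{|\tau|}\qquad\text{for all } k\ge0,\ t-s\le h_k,\ \tau\in\cT .
\end{equation}
\end{defn}

One thinks of $\X_{s,t}([f]_i)$ as $\int_s^t\X_{s,u}(f)\,d\X^i_u$. A weakly geometric rough path is a special case, in which products of trees are read as shuffles and $[\cdot]_i$ appends the letter $i$; see \cite{HK}.

\subsection{Controlled coefficients and solutions}

A \emph{field} is a family $G=(G_\tau)_{\tau\in\cT}$ of maps $\R^n\to\R^n$. For a character $x$ we set $(\Gamma_xG)_\sigma:=\sum_{\tau\in\cT}\Gamma_x^{\sigma,\tau}G_\tau$. A coefficient is a time dependent field $g(t)=(g_\tau(t,\cdot))_{\tau\in\cT}$. The component $g_{\bullet_i}$ is the function $g_i$ in \eqref{RDE}, and the other $g_{[f]_i}$ are its path derivatives. The remainder of $g$ is the field
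\[
R_{s,t}=(R^\tau_{s,t})_{\tau\in\cT}:=g(t)-\Gamma_{\X_{s,t}}g(s).
\]

\begin{defn}\label{def-class}
The space $\cC^{a,b}_\X$ consists of the coefficients $g$ which are continuous on $\T\times\R^n$ and satisfy, for some constant $C_g$, the bound $|g_\tau|\le C_g$ and
\begin{gather}
\|\nabla_u^{N+1}g_\tau(t,\cdot)\|\le C_g\,h_ka_kr_k^{1-|\tau|},\label{S}\\
\|\nabla_uR^\tau_{s,t}\|\le C_g\,h_ka_kr_k^{1-|\tau|},\qquad \|R^\tau_{s,t}\|\le C_g\,h_kb_kr_k^{-|\tau|},\label{T}
\end{gather}
for all $\tau\in\cT$, $k\ge0$, $|u|\le r_k$ and $0\le t-s\le h_k$.
\end{defn}

In the H\"older scale $h_k=r_k^p$, so \eqref{S} says that $g_\tau$ has $p+1-|\tau|$ derivatives in the sense of Zygmund, up to the factor $a_k$.

We now define the Euler expansion. For a smooth field $G$ and $y\in\R^n$, consider the equation
\begin{equation}\label{Y}
Y=y\one+\sum_{[f]_i\in\cT}\big[f\,G_{[f]_i}(Y)\big]_i
\end{equation}
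for a formal series $Y$ of forests with coefficients in $\R^n$. Here $G_\tau(Y)$ is given by the Taylor series of $G_\tau$ at $y$. Since $[\cdot]_i$ raises the weight, there is exactly one solution, and it has the form $Y^G(y)=y\one+\sum_\tau Y^G_\tau(y)\tau$. Define
\[
\cE[G,x](y):=y+\sum_{\tau\in\cT}x(\tau)Y_\tau^G(y).
\]
A \emph{monomial of weight $w$ and type $\nu$} is a product of scalar components of
\begin{equation}\label{monomial}
\pa^{j_1}G_{\tau_1},\dots,\pa^{j_q}G_{\tau_q},\qquad\text{where}\quad q\ge1,\quad\sum_l|\tau_l|=w,\quad\sum_lj_l=q-1+\nu .
\end{equation}
The factors may be evaluated at different points and may come from different fields. By induction, each component of $Y^G_\tau$ is a fixed linear combination of monomials of weight $|\tau|$ and type $0$. For $\tau\in\cT$ these satisfy $j_l\le q-1\le N-|\tau_l|$. Hence $\cE[G,x]$ makes sense whenever $G_\tau\in C^{N-|\tau|}$ for all $\tau$. By Lemma \ref{lem-moll} below, this holds for $G=g(s)$.

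\begin{defn}\label{def-sol}
A continuous path $\theta$ on a closed interval $J\subset\T$ is a solution on $J$ if
\[
\sum_{[s,t]\in\pi}\big|\theta_t-\cE[g(s),\X_{s,t}](\theta_s)\big|\to0
\]
as the mesh of the partition $\pi$ of $J$ tends to $0$. A solution of \eqref{RDE} is a solution on $\T$ with $\theta_0=y_0$.
\end{defn}

\begin{rem}\label{rem-compare}
(i) Let $\frac13<\alpha<\frac12$ and $r_k=h_k^\alpha$. The equation of \cite{KZ} is $d\theta=g\cdot d\boldsymbol\omega+f:d\langle\boldsymbol\omega\rangle$. It has the form \eqref{RDE}, with letters of weight $1$ for the components of $\omega$, letters of weight $2$ for those of the bracket $\langle\boldsymbol\omega\rangle$, and $g_{[\bullet_j]_i}=\pa_{\omega^j}g_i$. Indeed,
\[
\cE[g(s),\X_{s,t}](y)-y=g\cdot\omega_{s,t}+\sum_{i,j}(\pa_{\omega^j}g_i+\pa g_i\,g_j)\,\X_{s,t}([\bullet_j]_i)+f:\langle\boldsymbol\omega\rangle_{s,t}
\]
is the usual summand of the rough and Young integrals. In particular, solutions in the sense of \cite{KZ} are solutions in our sense.

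For bounded $f$ with bounded derivatives, the hypotheses of \cite[Theorem 4.2]{KZ} give \eqref{S} and \eqref{T} with both $a_k$ and $b_k$ replaced by $h_k^{2\alpha+\beta-1}$. Condition \eqref{Osgood} holds already for $a_k=1$ and $b_k=h_k^\e$ with $\e>0$. So the following bounds, uniform in the remaining variable, will be enough:
\begin{itemize}
\item $g(t,\cdot)\in C_b^{1/\alpha}$ and $\pa_\omega g(t,\cdot),f(t,\cdot)\in C_b^{1/\alpha-1}$;
\item the remainders of $g$ and $\pa g$ are $O(|t-s|^{1-\alpha+\e})$ and $O(|t-s|^{1-\alpha})$, respectively;
\item $\pa_\omega g$ and $f$ are H\"older-$(1-2\alpha+\e)$ in $t$, and their gradients are H\"older-$(1-2\alpha)$ in $t$.
\end{itemize}

(ii) For autonomous vector fields we take all path derivatives equal to $0$. Then $R=0$ and only \eqref{S} remains. With letters of weight $1$, $r_k=h_k^\alpha$ and $a_k=1$, it defines the H\"older--Zygmund space of order $p$, which contains ${\rm Lip}^p$.

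(iii) Definition \ref{def-sol} is invariant under time changes, so continuous rough paths of finite $p$-variation are covered. The drivers of \cite[Remark 5]{Davie}, with ${\rm Lip}^p$ vector fields, correspond to $r_k=(h_k\log k)^\alpha$ and $a_k=\log k$.
\end{rem}

\section{Estimates for the Euler maps}

The map $\cE[g(s),\X_{s,t}]$ need not be Lipschitz. We therefore smooth $g(s)$ at the scale $r_k$ when $t-s\le h_k$. In this section $\X$ and $g\in\cC^{a,b}_\X$ are fixed.

\subsection{Smoothing}

Let $\chi$ be a smooth probability density supported in $\{|u|\le\frac1{N+1}\}$, and set
\[
P_k\phi(y):=\int\big[\phi(y)-(-1)^{N+1}\nabla^{N+1}_{r_ku}\phi(y)\big]\chi(u)\,du .
\]
The term $\phi(y)$ cancels in the bracket. So $P_k$ is the convolution with a fixed smooth kernel supported in the unit ball, rescaled by $r_k$. Consequently
\begin{equation}\label{P}
\begin{gathered}
\|\phi-P_k\phi\|\le\sup_{|u|\le r_k}\|\nabla_u^{N+1}\phi\|,\qquad \|\pa^jP_k\phi\|\ls r_k^{-j}\|\phi\|\quad(j\ge0),\\
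\|\pa^jP_k\phi\|\ls r_k^{-j}\sup_{|u|\le r_k}\|\nabla_u\phi\|\quad(j\ge1).
\end{gathered}
\end{equation}

We call $e:=|\tau|+j-1$ the \emph{order} of $\pa^jG_\tau$, and denote $[G]^k_{\tau,j}:=r_k^e\|\pa^jG_\tau\|$. Only boundedly many derivatives will be used, their number depending on $N$. A smooth field $G$ is \emph{$k$-regular} if
\[
[G]^k_{\tau,j}\ls1\ \text{ for }e=0,\qquad [G]^k_{\tau,j}\ls h_k^{e\alpha-}\ \text{ for }1\le e\le N,\qquad [G]^k_{\tau,j}\ls h_ka_k\ \text{ for }e>N .
\]
It is \emph{$k$-small} if
\[
r_k[G]^k_{\tau,0}\ls h_kb_k\qquad\text{and}\qquad [G]^k_{\tau,j}\ls h_ka_k\ \text{ for }j\ge1 .
\]
A character is \emph{$k$-bounded} if $|x(\tau)|\ls r_k^{|\tau|}$. In all three notions the constants are uniform in $k$.

\begin{lem}\label{lem-moll}
(i) The fields $P_kg(t)$ and $P_{k+1}g(t)$ are $k$-regular, and their difference is $k$-small.

(ii) For $j\le N-|\tau|$, the derivative $\pa^jg_\tau$ exists, is bounded and continuous, and satisfies $[g(t)-P_kg(t)]^k_{\tau,j}\ls h_ka_k$.

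(iii) If $0\le u-s\le h_{k+1}$, then $P_{k+1}R_{s,u}$ is $k$-small.

(iv) If $G$ is $k$-regular and $x$ is $k$-bounded, then $\Gamma_xG$ is $k$-regular.
\end{lem}
\begin{proof}
Convolutions commute, so $P_{i+1}-P_i=P_{i+1}(1-P_i)-P_i(1-P_{i+1})$. By \eqref{S} and \eqref{P},
\begin{equation}\label{block}
\|\pa^j(P_{i+1}-P_i)g_\tau(t,\cdot)\|\ls h_ia_ir_i^{-e}.
\end{equation}
With \eqref{compare}, this gives the smallness in (i). The ratio of consecutive terms on the right tends to $2^{e\alpha-1}$. If $e>N$, then $e\alpha>1$, and summing over $i<k$ gives $\|\pa^jP_kg_\tau\|\ls h_ka_kr_k^{-e}$. If $e\le N$, it gives $\|\pa^jP_kg_\tau\|\ls h_k^{0-}$. For $e=0$ we use the boundedness of $g$. This proves (i).

If $j\le N-|\tau|$, then $e\alpha<1$, and summing \eqref{block} over $i\ge k$ proves (ii). Part (iii) follows from \eqref{T} and \eqref{P}. Finally, $[\Gamma_xG]^k_{\sigma,j}\ls\sum_{|\tau|\ge|\sigma|}[G]^k_{\tau,j}$, and the bounds defining regularity improve as $e$ increases. This proves (iv).
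\end{proof}

\subsection{Perturbation and composition}

For a monomial $M$ as in \eqref{monomial}, the orders of the factors add up to $w+\nu-1$. Hence
\begin{equation}\label{count}
r_k^w|M|\le r_k^{1-\nu}\prod_l[G]^k_{\tau_l,j_l}.
\end{equation}
Moreover, let $\Pi$ be a product of boundedly many numbers $[G]^k_{\tau,j}$, taken from $k$-regular fields, with total order $E$. Then
\begin{equation}\label{product}
\Pi\ls1,\qquad \Pi\ls h_k^{\min(E\alpha,1)-},\qquad\text{and}\quad \Pi\ls h_ka_k\ \text{ if }E>N .
\end{equation}
Indeed, if one factor has order larger than $N$, it is $O(h_ka_k)$ and the others are bounded. Otherwise $\Pi\ls h_k^{E\alpha-}$, and $E\alpha>1$ when $E>N$.

\begin{lem}\label{lem-pert}
Let $G,G'$ be $k$-regular and let $x$ be $k$-bounded.

(i) The map $\cE:=\cE[G,x]$ satisfies $\|\cE-{\rm id}\|\ls r_k$ and $\|\pa\cE-{\rm Id}\|+\|\pa^2\cE\|\ls h_k^{2\gamma-}$.

(ii) If $G-G'$ is $k$-small, then $F:=\cE[G,x]-\cE[G',x]$ satisfies
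\begin{equation}\label{neg}
\|F\|\ls h_kb_k,\qquad\|\pa F\|\ls h_ka_k .
\end{equation}
\end{lem}
\begin{proof}
(i) The function $\pa^\nu(\cE-{\rm id})$ is a sum of monomials of type $\nu$ and weight $w\ge1$, with coefficients $O(r_k^w)$. Their total order is at least $\nu$. For $\nu=0,1,2$, the estimates \eqref{count} and \eqref{product} give the bounds $r_k$, $h_k^{\alpha-}$ and $r_k^{-1}h_k^{\min(2\alpha,1)-}\ls h_k^{2\gamma-}$.

(ii) By telescoping, $\pa^\nu F$ is a similar sum, in which each monomial has exactly one factor $\pa^j(G-G')_\tau$. If $j\ge1$, the term is $O(r_k^{1-\nu}h_ka_k)$, which suffices by \eqref{compare}. If $j=0$ and $\nu=0$, it is $O(h_kb_k)$. If $j=0$ and $\nu=1$, there must be other factors, and their total order is $w-|\tau|+1\ge2$. The term is then at most a constant times $h_kb_kr_k^{-1}h_k^{\min(2\alpha,1)-}\ls h_ka_k$.
\end{proof}

\begin{lem}\label{lem-comp}
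Let $G$ be $k$-regular and let $x,x'$ be $k$-bounded. Then \eqref{neg} holds for
\[
F:=\cE[G,x\star x']-\cE[\Gamma_xG,x']\circ\cE[G,x].
\]
\end{lem}
\begin{proof}
For $\lambda\in[0,1]$, let $x_\lambda(\tau):=\lambda^{|\tau|}x(\tau)$, and let $F_\lambda$ be $F$ with $x,x'$ replaced by $x_\lambda,x'_\lambda$. Denote $z_\lambda:=\cE[G,x_\lambda](y)$.

\emph{Step 1.} We show that $F_\lambda(y)=O(\lambda^{N+1})$ as $\lambda\to0$, for fixed $y$. Regard $\lambda$ as a formal variable, and put $Z:=\Gamma_{x_\lambda}Y^G(y)$. The algebra morphism $\Gamma_{x_\lambda}$ preserves the degree if $\lambda$ has degree $1$, so it commutes with substitution into Taylor series. Applying it to \eqref{Y} and using \eqref{Gamma}, we get
\[
Z=z_\lambda\one+\sum_{[f]_i\in\cT}\big[(\Gamma_{x_\lambda}f)\,G_{[f]_i}(Z)\big]_i
=z_\lambda\one+\sum_{[f]_i\in\cT}\big[f\,(\Gamma_{x_\lambda}G)_{[f]_i}(Z)\big]_i .
\]
This is \eqref{Y} for the field $\Gamma_{x_\lambda}G$ and the point $z_\lambda$. It determines $Z$ by induction on the weight, so $Z$ is the Taylor series in $\lambda$ of $Y^{\Gamma_{x_\lambda}G}(z_\lambda)$. Hence $x'_\lambda(Z)$ is the Taylor series of $\cE[\Gamma_{x_\lambda}G,x'_\lambda](z_\lambda)$. On the other hand, by the definition of $Z$,
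\[
x'_\lambda(Z)=y+\sum_\tau\lambda^{|\tau|}x'(\Gamma_x\tau)Y^G_\tau(y)=\cE[G,x_\lambda\star x'_\lambda](y)\quad\text{modulo }\lambda^{N+1}.
\]

\emph{Step 2.} We claim that each component of $\pa^\nu\pa_\lambda^iF_\lambda(y)$ is a finite sum of terms $c\lambda^{w-i}M$ with $w\ge i$ and $|c|\ls r_k^w$. Here $M$ is a monomial in $G$ of weight $w$ and type $\nu$, whose factors are evaluated at $y$ or at $z_\lambda$.

For $i=\nu=0$ this follows from the form of $Y^G_\tau$ and of $\Gamma_x^{\sigma,\tau}$. The components of $z_\lambda-y$ are sums of the same kind. A derivative in $\lambda$ either lowers the power of $\lambda$, or acts on a factor evaluated at $z_\lambda$. In the second case it adds one derivative to that factor and multiplies by a term $c'\lambda^{w'-1}M'$, where $M'$ has weight $w'$ and type $0$. The type is unchanged in both cases. In the same way, a derivative in $y$ raises the type by one. This proves the claim.

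Take $i=N+1$, so that $w\ge N+1$. For $\nu=1$ the total order is $w>N$, and \eqref{count}, \eqref{product} bound each term by $Ch_ka_k$. For $\nu=0$ the total order is at least $N$, and the bound is $r_kh_k^{N\alpha-}\ls h_kb_k$, because $1+\e<(N+1)\alpha$. Step 1 and Taylor's formula in $\lambda$ now give \eqref{neg} for $F=F_1$.
\end{proof}

We apply these lemmas to the smoothed Euler maps
\[
\f^k_{s,t}:=\cE[P_kg(s),\X_{s,t}],\qquad 0\le t-s\le h_k .
\]
Note that $\f^k_{s,t}(y)$ is continuous in $(s,t,y)$ and that $\f^k_{s,s}={\rm id}$.

\begin{prop}\label{prop-phi}
For $0\le t-s\le h_k$,
\begin{gather}
\|\f^k_{s,t}-{\rm id}\|\ls r_k,\qquad \|\pa\f^k_{s,t}-{\rm Id}\|+\|\pa^2\f^k_{s,t}\|\ls h_k^{2\gamma-}\ls h_k^\gamma,\label{phi1}\\
\|\f^k_{s,t}-\cE[g(s),\X_{s,t}]\|\ls h_kb_k .\label{phi2}
\end{gather}
If moreover $u-s$ and $t-u$ belong to $[0,h_{k+1}]$, then
\begin{align}
\|\f^k_{s,t}-\f^{k+1}_{u,t}\circ\f^{k+1}_{s,u}\|&\ls h_kb_k,\label{def0}\\
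\|\pa(\f^k_{s,t}-\f^{k+1}_{u,t}\circ\f^{k+1}_{s,u})\|&\ls h_ka_k .\label{def1}
\end{align}
\end{prop}
\begin{proof}
Lemma \ref{lem-pert} (i) gives \eqref{phi1}. By telescoping, \eqref{count} and Lemma \ref{lem-moll} (ii), the left side of \eqref{phi2} is $O(r_kh_ka_k)$, which suffices.

Now let $G:=P_{k+1}g(s)$, and consider the four maps
\[
\f^k_{s,t},\qquad \cE[G,\X_{s,t}],\qquad \cE[\Gamma_{\X_{s,u}}G,\X_{u,t}]\circ\f^{k+1}_{s,u},\qquad \f^{k+1}_{u,t}\circ\f^{k+1}_{s,u}.
\]
Each of the three consecutive differences satisfies \eqref{neg}. For the first we use Lemmas \ref{lem-moll} (i) and \ref{lem-pert} (ii), and for the second Lemma \ref{lem-comp}. For the third, note that $P_{k+1}g(u)-\Gamma_{\X_{s,u}}G=P_{k+1}R_{s,u}$ is $k$-small. So Lemma \ref{lem-pert} (ii) applies, and $\pa\f^{k+1}_{s,u}$ is bounded.
\end{proof}

\begin{rem}\label{rem-poly}
The proof uses \eqref{X} and \eqref{T} only on subintervals of $[s,t]$, at the scales $k$ and $k+1$. All our bounds come from finite sums of products. Hence the constants in Proposition \ref{prop-phi} grow at most polynomially in the constants $C_\X$, $C_g$ of these local bounds.
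\end{rem}

\section{Rough differential equations}

For any path $\theta$, denote $e^k_{s,t}:=|\theta_t-\f^k_{s,t}(\theta_s)|$. Let $0\le t-s\le h_k$ and $u:=\min(s+h_{k+1},t)$. By \eqref{phi1} and \eqref{def0},
\[
e^k_{s,t}\le(1+Ch_k^\gamma)(e^{k+1}_{s,u}+e^{k+1}_{u,t})+Ch_kb_k .
\]
Since $\prod_k(1+Ch_k^\gamma)<\infty$, iteration gives, for $l\ge k$,
\begin{equation}\label{iterate}
e^k_{s,t}\ls\sum_{0\le i<2^{l-k}}e^l_{t_i,t_{i+1}}+h_k\bar b_k,\qquad t_i:=\min(s+ih_l,t).
\end{equation}

\begin{lem}\label{lem-apriori}
Let $g\in\cC^{a,b}_\X$ and $\sum b_k<\infty$. A continuous path $\theta$ is a solution on $J$ if and only if
\begin{equation}\label{apriori}
|\theta_t-\f^k_{s,t}(\theta_s)|\le Ch_k\bar b_k\qquad\text{for all $k$ and all } s,t\in J\text{ with }0\le t-s\le h_k .
\end{equation}
The constant can be chosen independent of $\theta$ and $J$. Every solution satisfies $|\theta_{s,t}|\ls r_k$ for $0\le t-s\le h_k$, and $\theta_t=\cE[g(s),\X_{s,t}](\theta_s)+o(t-s)$ uniformly.
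\end{lem}
\begin{proof}
For a solution, the sum in \eqref{iterate} tends to $0$ as $l\to\infty$, by \eqref{phi2} and Definition \ref{def-sol}. This gives \eqref{apriori}. Conversely, \eqref{apriori} implies the last two assertions by \eqref{phi1} and \eqref{phi2}. In particular it implies that $\theta$ is a solution.
\end{proof}

\begin{thm}\label{thm-main}
Let $\alpha\in(0,1)$, let $\X$ be a rough path, $g\in\cC^{a,b}_\X$ and $y_0\in\R^n$.

(i) If $\sum b_k<\infty$, then RDE \eqref{RDE} has a solution. Any two solutions $\theta,\tilde\theta$ on $\T$ satisfy
\begin{equation}\label{modulus}
\int_{|\theta_0-\tilde\theta_0|\wedge1}^{\|\theta-\tilde\theta\|\wedge1}\frac{d\delta}{m(\delta)}\le C,
\end{equation}
where $C$ depends on $(\X,g)$ only through $C_\X$ and $C_g$.

(ii) If the Osgood condition \eqref{Osgood} holds, then RDE \eqref{RDE} has exactly one solution.
\end{thm}
\begin{proof}
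Since \eqref{Osgood} implies $\sum b_k<\infty$, part (ii) follows from part (i). The proof of (i) has four steps.

\emph{Step 1.} We first construct a solution. For each $l$, define $\theta^l$ on the grid $h_l\mathbb Z\cap\T$ by
\begin{equation}\label{scheme}
\theta^l_0:=y_0,\qquad\theta^l_{s+h_l}:=\f^l_{s,s+h_l}(\theta^l_s),
\end{equation}
and interpolate linearly. For grid points $s,t$ the sum in \eqref{iterate} vanishes, so $\theta^l$ satisfies \eqref{apriori} at such points for all $k\le l$. By \eqref{phi1} the paths $\theta^l$ are equicontinuous. Any limit point satisfies \eqref{apriori} at dyadic times, and hence at all times. It is therefore a solution.

\emph{Step 2.} We next bound the derivative of the scheme. Fix $l$. For $k\le l$ and $I=[s,t]\in\D_k$, write $\f_I:=\f^k_{s,t}$. Let $\Phi_I$ be the composition, in the order of time, of the maps $\f_{I'}$ with $I'\in\D_l$ and $I'\subset I$. As in Step 1, $\|\Phi_I-\f_I\|\ls h_k$. Denote
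\[
d(I):=\|\pa\Phi_I-\pa\f_I\|,\qquad d_k:=\max_{I\in\D_k}d(I),
\]
so that $d_l=0$. Let $k<l$, and let $I',I''$ be the left and right halves of $I$. By the chain rule and the bound on $\pa^2\f_{I''}$,
\begin{gather*}
\pa\Phi_I(y)=\big[\pa\f_{I''}(\f_{I'}(y))+U\big]\big[\pa\f_{I'}(y)+V\big],\\
\text{where}\quad |U|\le d(I'')+Ch_k^{1+\gamma},\qquad|V|\le d(I').
\end{gather*}
Using \eqref{phi1}, \eqref{def1} and $h_k^\gamma\ls a_k$, we obtain
\begin{equation}\label{drec}
d(I)\le(1+Ch_k^\gamma+d_{k+1})\big[d(I')+d(I'')\big]+Ch_ka_k .
\end{equation}
By iteration, for $J\in\D_k$,
\begin{equation}\label{dsum}
d(J)\ls\exp\Big(\sum_{i=k+1}^ld_i\Big)\sum_{i=k}^{l-1}a_i\sum_{I\in\D_i,\,I\subset J}h_i .
\end{equation}
The inner sum equals $h_k$. So there is $C_0$, independent of $k$ and $l$, with
\begin{equation}\label{dk}
d_k\le C_0\exp\Big(\sum_{i=k+1}^ld_i\Big)\,(h_k^\gamma+h_kA_l).
\end{equation}
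(The term $h_k^\gamma$ is included for use in Section \ref{sect-SDE}.) Choose $c_0>0$ and $k_0$ with $3C_0(c_0+\sum_{i>k_0}h_i^\gamma)\le1$. Suppose $k\ge k_0$ and $h_kA_l\le c_0$. If $d_i\le3C_0(h_i^\gamma+h_iA_l)$ for $k<i\le l$, then the exponent in \eqref{dk} is at most $1$, and the same bound follows for $i=k$. By downward induction and \eqref{phi1},
\begin{equation}\label{Lip}
\|\pa\Phi_I-{\rm Id}\|\ls h_k^\gamma+h_kA_l\qquad\text{for } I\in\D_k,\quad k_0\le k\le l,\quad h_kA_l\le c_0 .
\end{equation}

\emph{Step 3.} Let $\bar\theta:=\theta-\tilde\theta$. We claim that for every $l$, and every $[s,t]\in\D_k$ with $k\ge k_0$ and $h_kA_l\le c_0$,
\begin{equation}\label{dyadic}
|\bar\theta_{s,t}|\ls(h_k^\gamma+h_kA_l)|\bar\theta_s|+h_k\bar b_l .
\end{equation}
For $k\ge l$ this follows from \eqref{apriori} and \eqref{phi1}. Let $k<l$, and set $e(I):=|\theta_v-\Phi_I(\theta_u)|$ for $I=[u,v]$. By \eqref{apriori}, $e(I)\ls h_l\bar b_l$ for $I\in\D_l$. For $I\in\D_i$ with $k\le i<l$, \eqref{Lip} gives
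\[
e(I)\le\big(1+C(h_i^\gamma+h_iA_l)\big)\big[e(I')+e(I'')\big].
\]
The product of these factors is bounded, so $e([s,t])\ls h_k\bar b_l$. The same holds for $\tilde\theta$, and then \eqref{Lip} yields \eqref{dyadic}.

Any open interval $(s,t)\subset\T$ is a union of non-overlapping dyadic intervals, at most two of each length. Summing \eqref{dyadic}, we obtain
\begin{equation}\label{general}
|\bar\theta_{s,t}|\ls\big[(t-s)^\gamma+(t-s)A_l\big]\sup_{[s,t]}|\bar\theta|+(t-s)\bar b_l
\end{equation}
whenever $t-s\le h_{k_0}$ and $(t-s)A_l\le c_0$.

\emph{Step 4.} Let $0<\delta\le1$. Suppose that $|\bar\theta_s|=\delta$, $|\bar\theta_t|=2\delta$, and $|\bar\theta|\le2\delta$ on $[s,t]$. Choose $l$ as in Lemma \ref{lem-m} (i). Then either $t-s>h_{k_0}$, or $(t-s)A_l>c_0$, or \eqref{general} gives $\delta\ls\delta(t-s)^\gamma+(t-s)m(\delta)$. Since $\delta\le m(\delta)$ and $\delta A_l\ls m(\delta)$, in each case
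\[
\int_\delta^{2\delta}\frac{d\rho}{m(\rho)}\le\frac{\delta}{m(\delta)}\ls t-s .
\]
Take any $\delta_*>|\bar\theta_0|$. Apply this between the first times at which $|\bar\theta|$ reaches the successive levels $2^i\delta_*\le\|\bar\theta\|\wedge1$, and add up. The last, incomplete doubling contributes at most $1$ to the integral. Letting $\delta_*\downarrow|\bar\theta_0|$ proves \eqref{modulus}.
\end{proof}

The solution is also stable in the driver and the coefficient.

\begin{thm}\label{thm-stab}
Assume \eqref{Osgood}, and let $\theta$ be the solution for the data $(y_0,\X,g)$.

(i) The scheme \eqref{scheme} converges uniformly to $\theta$.

(ii) Let $g^j\in\cC^{a,b}_{\X^j}$, with $C_{\X^j}$ and $C_{g^j}$ bounded in $j$. If $(y_0^j,\X^j,g^j)\to(y_0,\X,g)$ pointwise, then the corresponding solutions converge uniformly to $\theta$.
\end{thm}
\begin{proof}
Part (i) follows from Step 1 above and uniqueness. In (ii), the solutions are equicontinuous by Lemma \ref{lem-apriori}. For fixed $k$ and $s$, the fields $P_kg^j(s)$ and their derivatives converge locally uniformly. Hence every limit point satisfies \eqref{apriori} for $(\X,g)$, and so equals $\theta$.
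\end{proof}

\begin{rem}
(i) If $\sum a_k<\infty$, then $m(\delta)\ls\delta$, and \eqref{modulus} says that $\theta$ is Lipschitz in $y_0$. This covers the coefficients of \cite{KZ}. If $a_k=1$ and $\e>0$, then \eqref{modulus} gives H\"older dependence on $y_0$. In $(\X,g)$ we claim only continuity; a Lipschitz estimate under stronger hypotheses is \cite[Theorem 4.3]{KZ}.

(ii) For $a_k=(\log k)^s$ and $\e>0$, condition \eqref{Osgood} holds if and only if $s\le1$. For $a_k=1$ and $b_k=\exp(-k/(\log k)^s)$ with $s>0$, it again holds if and only if $s\le1$. In both cases $m(\delta)$ is comparable to $\delta\log\frac1\delta\,(\log\log\frac1\delta)^s$ near $0$.
\end{rem}

\section{Necessity of the Osgood condition}

In this section $r_k=h_k^\alpha$ and all letters have weight $1$.

\subsection{Time dependent coefficients}

We take $n=1$ and use a single letter, whose one-vertex tree is denoted by $\bullet$.

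\begin{lem}\label{lem-class}
Let $c_j\in C^1(\T)$ satisfy $\|c_j\|\ls h_j^{1-\alpha}$ and $\|c_j'\|\ls h_j^{-\alpha}$. Let $v:\T\to[0,\infty)$ be Lipschitz, and let $\phi:\R\to\R$ be smooth, with $\phi'$ compactly supported. Then
\begin{equation}\label{gex}
g_\bullet(t,y):=\sum_{j\ge0}b_jc_j(t)\,\phi\Big(\frac{y}{\delta_j+v_t}\Big),\qquad g_\tau:=0\ \text{ for }\tau\ne\bullet,
\end{equation}
belongs to $\cC^{a,b}_\X$ for every $\X$.
\end{lem}
\begin{proof}
The only nonzero remainder is $R^\bullet_{s,t}=g_\bullet(t,\cdot)-g_\bullet(s,\cdot)$. Recall that $h_j\le r_j\ls\delta_j$ and $b_j=a_j\delta_j$. So the $j$-th summand $g^j$ satisfies
\[
\|g^j\|+h_j\|\pa_tg^j\|\ls b_jh_j^{1-\alpha},\qquad \|\pa g^j\|+h_j\|\pa_t\pa g^j\|+r_j^N\|\pa^{N+1}g^j\|\ls a_jh_j^{1-\alpha}.
\]
For $t-s\le h_k$ and $|u|\le r_k$, it follows that
\begin{align*}
\|R^\bullet_{s,t}\|&\ls\sum_jb_jh_j^{1-\alpha}\min(1,h_k/h_j)\ls b_kh_k^{1-\alpha},\\
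\|\nabla_uR^\bullet_{s,t}\|&\ls r_k\sum_ja_jh_j^{1-\alpha}\min(1,h_k/h_j)\ls h_ka_k,\\
\|\nabla_u^{N+1}g_\bullet\|&\ls r_k\sum_ja_jh_j^{1-\alpha}\min(1,r_k/r_j)^N\ls h_ka_k .
\end{align*}
Here we used $\e<\alpha<1$ and $(N+1)\alpha>1$.
\end{proof}

\begin{thm}\label{thm-sharp}
Let $\X$ be the canonical weakly geometric lift of the H\"older-$\alpha$ path $\omega_t:=\sum_{i\ge0}h_i^\alpha\sin(2\pi2^it)$, and let $y_0=0$.

(i) If $\sum b_k=\infty$, then RDE \eqref{RDE} has no solution for some $g\in\cC^{a,b}_\X$.

(ii) If $\sum b_k<\infty$ and \eqref{Osgood} fails, then it has infinitely many solutions for some $g\in\cC^{a,b}_\X$.
\end{thm}
\begin{proof}
We use \eqref{gex} with $c_j(t):=h_j^{1-\alpha}\cos(2\pi2^jt)$.

(i) Take $\phi=1$ and $v=0$. Then $g_\bullet$ does not depend on $y$, and $\cE[g(s),\X_{s,t}](y)=y+g_\bullet(s)\omega_{s,t}$. If there were a solution, the sums $S_l:=\sum_{[s,t]\in\D_l}g_\bullet(s)\omega_{s,t}$ would converge. The terms of $\omega$ with $i\ge l-1$ vanish on $h_l\mathbb Z$. By the orthogonality of trigonometric functions on this grid,
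\[
S_l=2^{l-1}\sum_{i\le l-2}b_ih_i\sin(2\pi2^{i-l})\ge2\sum_{i\le l-2}b_i\to\infty .
\]

(ii) Take $\phi(u)=u$ on $[-1,1]$, and define $v$ by $\int_0^{v_t}d\delta/m(\delta)=t$. Then $v$ is increasing and Lipschitz, with $v'=m(v)$ and $v_0=0$. Since $g_\bullet(t,0)=0$, the zero path is a solution. For $|y|\le v_t$ the coefficient is linear:
\[
g_\bullet(t,y)=q_ty,\qquad\text{where}\quad q:=\sum_jf_j,\quad f_j:=\frac{b_jc_j}{\delta_j+v}.
\]
We construct positive solutions which stay in this region.

\emph{Step 1.} Let $Z^j_t:=\int_0^tc_j\,d\omega$. The term $i=j$ of $\omega$ contributes $\pi t+O(h_j)$, and a term $i\ne j$ contributes $O(h_j^{1-\alpha}h_i^{\alpha-1}\min(h_i,h_j))$. Hence $\eta_j:=\sup_t|Z^j_t-\pi t|\ls h_j$. Since $v$ is monotone, integration by parts gives
\begin{equation}\label{parts}
\Big|\int_s^tf_j\,d\omega-\pi\int_s^t\frac{b_j\,du}{\delta_j+v_u}\Big|\ls\frac{b_j\eta_j}{\delta_j+v_s}\le a_j\eta_j .
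\end{equation}
Thus $Q_{s,t}:=\sum_j\int_s^tf_j\,d\omega$ converges, locally uniformly for $s>0$. Moreover, $\sum_ja_j\eta_j<\infty$ and $\sum_jb_j/(\delta_j+v)\ge m(v)/(2v)=v'/(2v)$. Therefore
\begin{equation}\label{Q}
Q_{t,1}\ge\log(v_1/v_t)-C .
\end{equation}
Set $\theta_0:=0$ and $\theta_t:=\kappa\exp(-Q_{t,1})$ for $t>0$. For every small $\kappa>0$ we have $0<\theta_t\le v_t/2$ on $(0,1]$, and so $\theta$ is continuous on $\T$.

\emph{Step 2.} Fix $t_0>0$, and allow the constants to depend on it. Let $t_0\le s<t$ and $h:=t-s$. Then
\[
\Big|\int_s^tf_j\,d\omega-f_j(s)\omega_{s,t}\Big|\ls b_jh\min(1,h/h_j)^\alpha .
\]
For $h\le h_j$ this follows from $|f_j'|\ls b_jh_j^{-\alpha}$ by integration by parts. For $h>h_j$ both terms are $O(b_jh)$, by \eqref{parts} and $|f_j|\ls b_jh_j^{1-\alpha}$. As $\sum b_j<\infty$, we get $Q_{s,t}=q_s\omega_{s,t}+o(h)$ uniformly. Hence
\[
\theta_t=\theta_se^{Q_{s,t}}=\theta_s\sum_{i=0}^N\frac{(q_s\omega_{s,t})^i}{i!}+o(h)=\cE[g(s),\X_{s,t}](\theta_s)+o(h).
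\]
So $\theta$ is a solution on $[t_0,1]$. The constant in \eqref{apriori} does not depend on $t_0$. By continuity \eqref{apriori} holds on $\T$, and $\theta$ solves \eqref{RDE}.
\end{proof}

\begin{cor}\label{cor-iff}
Let $\alpha\in(0,1)$ and $r_k=h_k^\alpha$. RDE \eqref{RDE} has exactly one solution for every dimension $n$, every rough path $\X$, every $g\in\cC^{a,b}_\X$ and every $y_0$ if and only if \eqref{Osgood} holds.
\end{cor}

In particular, $a_k=b_k=1$ shows that existence can fail at the endpoint $\beta=1-2\alpha$ of the time regularity in \cite{KZ}.

\subsection{Autonomous coefficients}

For an autonomous equation, the oscillations $c_j$ must be produced by a component of the solution. The next lemma provides such a component. Denote $\mu:=p-N\in[0,1)$ and, in this subsection, $\beta:=N\alpha=1-\mu\alpha$. Note that $\beta>\frac12$ and $\alpha+\beta>1$.

\begin{lem}\label{lem-res}
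Assume $\mu>0$. There exist an integer $L\ge1$, a real H\"older-$\alpha$ path $z$ with $z_0=0$, and a real H\"older-$\beta$ path $\xi$, with the following property. With $\rho_j:=r_{Lj}$, the Young integrals $W^j_{s,t}:=\rho_j^\mu\int_s^t\cos(z_u/\rho_j)\,d\xi_u$ satisfy
\begin{equation}\label{W}
\tfrac14(t-s)-C\rho_j^\mu(t-s)^\beta\le W^j_{s,t}\le(t-s)+C\rho_j^\mu(t-s)^\beta
\end{equation}
for all $j\ge0$ and $s\le t$.
\end{lem}
\begin{proof}
Let $M:=2^L$ and $\ell_j:=M^{-j}$, so that $\rho_j=\ell_j^\alpha$ and $\rho_j^\mu=\ell_j^{1-\beta}$. Define
\[
\zeta(u):=4\pi\,{\rm dist}(u,\mathbb Z),\qquad z_t:=\sum_{i\ge0}\rho_i\zeta(t/\ell_i).
\]
Then $z$ is H\"older-$\alpha$. On an interval $I\in\D_{Lj}$, freeze the terms $i<j$ at the left endpoint and drop the terms $i>j$. This gives a constant $\vartheta_I$ such that, for $t\in I$,
\begin{equation}\label{phase}
|z_t/\rho_j-\vartheta_I-\zeta(t/\ell_j)|\le\eta_M:=4\pi\sum_{i\ge1}\big(M^{-i(1-\alpha)}+M^{-i\alpha}\big).
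\end{equation}
Put $w_j(t):=\cos(\vartheta_I+\zeta(t/\ell_j))$ on the interior of $I$. On $I$ this function has mean $0$ and mean square $\frac12$. Define
\[
\xi_t:=\sum_{i\ge0}\rho_i^{-\mu}\int_0^tw_i(u)\,du .
\]
The $i$-th term is bounded by $\ell_i^\beta$ and has Lipschitz constant at most $\ell_i^{\beta-1}$. Since $\beta<1$, the path $\xi$ is H\"older-$\beta$, and the series converges in every weaker H\"older norm. So we may integrate term by term.

Let $[s,t]\in\D_{Lj}$. By \eqref{phase}, the term $i=j$ contributes $\ell_j/2$ to $W^j_{s,t}$, with an error of at most $\eta_M\ell_j$. A term $i<j$ contributes at most $(\rho_j/\rho_i)^\mu\ell_j$ in absolute value. For $i>j$, on each interval of $\D_{Li}$ the function $w_i$ has mean zero and $z$ oscillates by at most $(2\pi+2\eta_M)\rho_i$. So this term contributes at most $(2\pi+2\eta_M)(\rho_i/\rho_j)^{1-\mu}\ell_j$ in absolute value. Since $0<\mu<1$, we can fix $L$ so large that $\ell_j/4\le W^j_{s,t}\le\ell_j$ for all $j$ and all $[s,t]\in\D_{Lj}$.

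If $t-s\le\ell_j$, Young's estimate gives $|W^j_{s,t}|\ls\rho_j^\mu(t-s)^\beta$, and we also have $t-s\le\rho_j^\mu(t-s)^\beta$. A general interval consists of intervals of $\D_{Lj}$ and at most two such short pieces. This proves \eqref{W}.
\end{proof}

\begin{thm}\label{thm-aut}
Let $\alpha\in(0,1)$, and assume that \eqref{series} fails. There exist a weakly geometric H\"older-$\alpha$ rough path over $\R^2$ and bounded continuous vector fields $g_1,g_2$ on $\R^2$, with
\begin{equation}\label{Saut}
\|\nabla_u^{N+1}g_i\|\ls a_kr_k^p\qquad\text{for }|u|\le r_k,
\end{equation}
such that $d\theta=g_1(\theta)\,d\X^1+g_2(\theta)\,d\X^2$ has two solutions starting from $0$.
\end{thm}
\begin{proof}
\emph{Step 1.} If $\mu>0$, take $L,z,\xi$ from Lemma \ref{lem-res}. If $\mu=0$, take $L=1$, $z=0$ and $\xi_t=t$. Put $\rho_j:=r_{Lj}$ and $\hat a_j:=a_{Lj}$. In the tensor algebra over $\R^2$ truncated at level $N$, the Lie element $\Lambda:={\rm ad}_{e_1}^{N-1}e_2$ is central. Hence
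\[
\X_{s,t}:=\exp(z_{s,t}e_1+\xi_{s,t}\Lambda)
\]
is a weakly geometric H\"older-$\alpha$ rough path. Choose $\psi\in\{\pm\sin,\pm\cos\}$ with $\psi^{(N-1)}=\cos$, and set
\[
g_1:=(1,0),\qquad g_2:=(0,F),\qquad F(x,y):=\sum_j\hat a_j\rho_j^p\,\psi(x/\rho_j)\tanh(y/\rho_j).
\]
For $|u|\le r_k$ we have $\|\nabla_u^{N+1}F\|\ls\sum_j\hat a_j\rho_j^p\min(1,r_k/\rho_j)^{N+1}\ls a_kr_k^p$, which is \eqref{Saut}. So Lemma \ref{lem-apriori} and Theorem \ref{thm-main} (i) apply, with $b_k=h_k^\e$ for a small $\e>0$.

The character $\X_{s,t}$ vanishes on trees with more than one label $2$. Since $g_1$ is constant, the only trees which contribute to $\cE$ are $\bullet_1$ and $[\bullet_1^i]_2$. The latter has coefficient $(0,\pa_x^iF/i!)$. Its value under $\X_{s,t}$ is $i!\,\xi_{s,t}$ if $i=N-1$, and $0$ otherwise. Thus the solutions starting from $(0,y_0)$ are the paths $(z_t,y_t)$ such that, uniformly,
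\begin{equation}\label{reduced}
y_{s,t}=H(z_s,y_s)\xi_{s,t}+o(t-s),\qquad H(x,y):=\sum_j\hat a_j\rho_j^{1+\mu}\cos(x/\rho_j)\tanh(y/\rho_j).
\end{equation}
In particular $y=0$ gives a solution.

Let $\hat m(y):=\sum_j\hat a_j\rho_j\tanh(y/\rho_j)$, which is increasing and concave on $[0,\infty)$. For $0<y\le\rho_j$ we have $yA_{Lj}\ls\hat m(y)$. As \eqref{series} fails,
\begin{equation}\label{mhat}
\int_0^1\frac{dy}{\hat m(y)}<\infty,\qquad\lim_{y\downarrow0}\frac{\hat m(y)}y=\infty .
\end{equation}
If $\mu=0$, then \eqref{reduced} is the equation $y'=\hat m(y)$, which has a nonzero solution from $0$. From now on let $\mu>0$.

\emph{Step 2.} We treat \eqref{reduced} as a nonlinear Young equation; see \cite{Galeati} for this point of view. Set
\[
W_{s,t}(y):=\int_s^tH(z_u,y)\,d\xi_u=\sum_j\hat a_j\rho_j\tanh(y/\rho_j)W^j_{s,t}.
\]
Since $\sum\hat a_j\rho_j^\mu<\infty$, the function $H$ is Lipschitz. By Young's estimate, every solution is H\"older-$\beta$ and satisfies $y_{s,t}=W_{s,t}(y_s)+o(t-s)$. By \eqref{W} and the inequality $u\tanh'u\le\tanh u$ for $u\ge0$, we have for $y>0$
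\begin{equation}\label{Wy}
\begin{aligned}
W_{s,t}(y)&\ge\tfrac14\hat m(y)(t-s)-Cy(t-s)^\beta,\\
|W_{s,t}(y)|+y|\pa W_{s,t}(y)|&\ls\hat m(y)(t-s)+y(t-s)^\beta .
\end{aligned}
\end{equation}

Let $\kappa\in(0,1)$ be a small constant, and put $\ell(\delta):=\kappa\delta/\hat m(\delta)$. By \eqref{mhat} there is $\delta_*>0$ such that $\ell(\delta)^\beta\le\kappa^2$ for $\delta\le\delta_*$, and $16\int_0^{2\delta_*}dy/\hat m(y)<1$. Suppose that a solution has $y_s=\delta\in(0,\delta_*]$, and that $s+\ell\le1$, where $\ell:=\ell(\delta)$. We claim that
\begin{equation}\label{grow}
y_{s+\ell}\ge(1+\kappa/8)\delta .
\end{equation}

Let $[s,t]\subset[s,s+\ell]$ be the largest interval on which $|y-\delta|\le\delta/2$. Let $K$ be the smallest constant with $|y_{u,v}|\le K((v-u)/\ell)^\beta$ on $[s,t]$. By \eqref{Wy}, for $s\le u\le v\le t$ and $|y-\delta|\le\delta/2$,
\[
|W_{u,v}(y)|+\delta|\pa W_{u,v}(y)|\ls\kappa\delta\,((v-u)/\ell)^\beta .
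\]
So the additivity defect of $W_{u,v}(y_u)$ is at most $C\kappa K((v-u)/\ell)^{2\beta}$. Since $2\beta>1$, the sewing lemma \cite[Lemma 4.2]{FH} gives
\[
|y_{u,v}-W_{u,v}(y_u)|\ls\kappa K\,((v-u)/\ell)^{2\beta}.
\]
The constants here do not depend on $\kappa$ or $\delta$. Hence $K\ls\kappa\delta+\kappa K$. For small $\kappa$ this gives $K\le C\kappa\delta<\delta/2$, and so $t=s+\ell$. The first line of \eqref{Wy} now gives $y_{s,s+\ell}\ge\kappa\delta/4-C\kappa^2\delta$. This proves \eqref{grow} when $\kappa$ is small.

\emph{Step 3.} By concavity, $\ell(\delta)\le16\int_\delta^{(1+\kappa/8)\delta}dy/\hat m(y)$. Start from any $y_0\in(0,\delta_*]$ and apply \eqref{grow} repeatedly. The total time used is less than $1$, by the choice of $\delta_*$. So every solution from $(0,y_0)$ satisfies $\max_\T y\ge\delta_*$. Now let $y_0\downarrow0$. By Lemma \ref{lem-apriori}, a subsequence of these solutions converges uniformly to a solution from $0$. The limit satisfies $\max_\T y\ge\delta_*$, so it differs from the solution with $y=0$.
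\end{proof}

By Theorem \ref{thm-main}, Lemma \ref{lem-m} (ii) and Remark \ref{rem-compare} (ii), condition \eqref{series} is therefore necessary and sufficient for uniqueness in the autonomous class \eqref{Saut}, for every $\alpha\in(0,1)$.

\section{Pathwise solutions of SDEs with random coefficients}\label{sect-SDE}

\subsection{A universal sample space}

Let $B$ be a $d$-dimensional Brownian motion with its completed filtration. We take $\alpha=\frac12$ and $r_k=h_k^{1/2}$, so that $N=2$ and $\gamma=\frac14$. The letters $1,\dots,d$ have weight $1$, and the letter $0$ has weight $2$. The It\^o lift is
\[
\B_{s,t}(\bullet_i):=B^i_{s,t},\qquad\B_{s,t}([\bullet_j]_i):=\int_s^tB^j_{s,u}\,dB^i_u,\qquad\B_{s,t}(\bullet_0):=t-s .
\]
Almost surely it has all the properties in Definition \ref{def-RP} except \eqref{X}. We measure the failure by
\[
K^k_{s,t}:=1+\max_{\tau\in\cT}\ \sup_{s\le u\le v\le t}r_k^{-|\tau|}|\B_{u,v}(\tau)|,\qquad 0\le t-s\le h_k,
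\]
and write $K_I:=K^k_{s,t}$ for $I=[s,t]\in\D_k$. These numbers are unbounded, but they are bounded on average.

\begin{lem}\label{lem-Omega}
There is an event $\Omega$ of probability one on which $\B$ is continuous and multiplicative, $K^k_{s,t}\ls h_k^{0-}$, and
\begin{equation}\label{average}
\sum_{I\in\D_k,\,I\subset J}h_kK_I^q\le C_q(\omega)\big(|J|+h_k^{1/3}\big)
\end{equation}
for all integers $q,k\ge0$ and all dyadic intervals $J$ with $|J|\ge h_k$.
\end{lem}
\begin{proof}
The It\^o lift is a H\"older-$\alpha'$ rough path for every $\alpha'<\frac12$, and its norms have all moments \cite[Chapter 3]{FH}. It remains to prove \eqref{average}. The variables $K_I$, $I\in\D_k$, are independent, and by scaling their common law does not depend on $k$. For centered i.i.d.\ variables $U_i$ with all moments, and $j\le2^k$, the twelfth moment gives
\begin{equation}\label{LLN}
\mathbb P\Big(\Big|h_k\sum_{i=1}^jU_i\Big|>h_k^{1/3}\Big)\ls h_k^{6}\,h_k^{-4}=h_k^2 .
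\end{equation}
Apply this to $K_I^q-\mathbb EK_I^q$. For each $k$ there are fewer than $2^{k+1}$ intervals $J$, so the Borel--Cantelli lemma gives \eqref{average}.
\end{proof}

For $\omega\in\Omega$, let $\cC^a_\omega$ be the set of bounded continuous coefficients which satisfy \eqref{S} and the following version of \eqref{T}, for some $\e\in(0,\frac12)$ and $\nu\ge0$. We take $\X=\B(\omega)$ and $b_k=h_k^\e$, and we multiply both right sides by $(K^k_{s,t})^\nu$. This factor lets the remainders be large where the path oscillates strongly. Solutions are still understood as in Definition \ref{def-sol}.

\subsection{The criterion for Brownian motion}

\begin{thm}\label{thm-BM}
(i) Assume \eqref{series}. For every $\omega\in\Omega$, $g\in\cC^a_\omega$ and $y_0\in\R^n$, RDE \eqref{RDE} driven by $\B(\omega)$ has exactly one solution. If $g$ is adapted and $g(\omega)\in\cC^a_\omega$ for all $\omega\in\Omega$, then this solution is adapted and solves the It\^o equation
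\[
d\theta_t=g_0(t,\theta_t,\omega)\,dt+\sum_{i=1}^dg_i(t,\theta_t,\omega)\,dB^i_t .
\]

(ii) Assume that \eqref{series} fails, and let $d=n=1$. For almost every $\omega$ there is $g\in\cC^a_\omega$, with $g_0=0$, for which the RDE has infinitely many solutions from $0$.
\end{thm}
\begin{proof}
By Remark \ref{rem-poly}, Proposition \ref{prop-phi} holds for $g\in\cC^a_\omega$ with an extra factor $(K^k_{s,t})^q$, for some $q$. Since $K^k_{s,t}\ls h_k^{0-}$, this factor can be absorbed everywhere except in \eqref{def1}. More precisely, \eqref{phi1} holds with $h_k^{1/2-}$ in place of $r_k$, while \eqref{phi2} and \eqref{def0} hold with $b_k=h_k^{\e/2}$. With these changes, Lemma \ref{lem-apriori} and Step 1 of the proof of Theorem \ref{thm-main} remain valid, whether or not \eqref{series} holds.

(i) In Step 2 of that proof, the last term of \eqref{drec} becomes $Ch_ka_kK_I^q$. So the inner sum in \eqref{dsum} becomes $\sum_Ih_iK_I^q$. By \eqref{average}, the double sum is at most
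\[
C\sum_{i=k}^{l-1}a_i(h_k+h_i^{1/3})\ls h_kA_l+h_k^\gamma .
\]
Thus \eqref{dk} still holds. The estimate \eqref{def1} is used nowhere else. Hence \eqref{modulus} holds with $b_k=h_k^{\e/2}$, and uniqueness follows from Lemma \ref{lem-m} (ii).

Now let $g$ be adapted. By uniqueness the scheme \eqref{scheme} converges, so $\theta$ is adapted. The processes $Y^{g(t)}_\tau(\theta_t)$ are then adapted, and they are continuous by Lemma \ref{lem-moll} (ii). Sum the Euler expansion over dyadic partitions. The terms with $\tau=\bullet_i$ converge in probability to the It\^o and Lebesgue integrals. The terms with $\tau=[\bullet_j]_i$ form martingale transforms, whose variance is $O(h_k)$ after localization. They vanish in the limit, and the It\^o equation follows.

(ii) Fix a nonzero $\psi\in C_c^\infty(0,1)$. For $I=[s,s+h_j]\in\D_j$, set $\psi_I(t):=\psi((t-s)/h_j)$ and $\zeta_I:=h_j^{-1/2}\int\psi_I\,dB$. For each $j$ these variables are i.i.d.\ Gaussian, with a law independent of $j$. Normalize $\psi$ so that $\mathbb E|\zeta_I|=\pi$, and define
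\[
c_j:=h_j^{1/2}\sum_{I\in\D_j}{\rm sgn}(\zeta_I)\psi_I,\qquad Z^j_t:=\int_0^tc_j\,dB,
\]
where the last integral is taken pathwise. At points $t\in h_j\mathbb Z$ we have $Z^j_t=h_j\sum_{I\subset[0,t]}|\zeta_I|$. On each $I\in\D_j$, integration by parts bounds the oscillation of $Z^j$ by $Ch_j^{1-}$. By \eqref{LLN} and the Borel--Cantelli lemma, almost surely $\eta_j:=\sup_t|Z^j_t-\pi t|\ls h_j^{1/3}$.

Take $b_k=h_k^{1/4}$, so that \eqref{Osgood} fails by Lemma \ref{lem-m} (ii). Define $v,g,q,Q$ as in the proof of Theorem \ref{thm-sharp} (ii), with these $c_j$ and with $B$ in place of $\omega$. The estimates of Lemma \ref{lem-class} give $g\in\cC^a_\omega$. Since $\sum a_j\eta_j<\infty$, the bound \eqref{Q} still holds. Moreover $q$ is bounded, as $|f_j|\ls a_jh_j^{1/2}$. So, for small $\kappa>0$,
\[
\theta_t:=\kappa\exp\Big(-Q_{t,1}+\frac12\int_t^1q_u^2\,du\Big)\le\frac{v_t}2,\qquad 0<t\le1 .
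\]
On each $[t_0,1]$ with $t_0>0$ we have $|f_j|+h_j|f_j'|\ls h_j^{3/4}$. Hence $q$ is H\"older-$\frac34$ there, and $Q$ is the Young integral $\int q\,dB$. It follows that, uniformly on $[t_0,1]$,
\[
\theta_t=\theta_s\Big(1+q_sB_{s,t}+\tfrac12q_s^2\big(B_{s,t}^2-(t-s)\big)\Big)+o(t-s)=\cE[g(s),\B_{s,t}](\theta_s)+o(t-s).
\]
As before, Lemma \ref{lem-apriori} shows that $\theta$, with $\theta_0:=0$, is a solution on $\T$.
\end{proof}

\begin{rem}
(i) The event $\Omega$ depends on neither $a$, $g$ nor $y_0$. With $a_k=1$, part (i) covers the bounded coefficients of \cite[Theorem 5.5]{KZ}. With $a_k=\log k$, it allows diffusion coefficients with modulus of smoothness $r^2\log\log\frac1r$.

(ii) The coefficient in part (ii) depends on time and anticipates the path. So (ii) shows that no single null set can serve the whole class $\cC^a_\omega$. It does not conflict with uniqueness outside a null set that depends on the coefficient, as in \cite{Davie,HL}. We do not decide whether \eqref{series} is also necessary for Brownian motion when one allows only autonomous equations without drift.
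\end{rem}

\end{document}
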